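\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Determination of degrees of freedom of non-deterministic burst signals from pointwise dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a theory of local pointwise dimensions for time series which, like solar radio bursts, cannot be assumed to be deterministic. Veronig et al.\ (2000) proposed these dimensions as a measure of complexity for such events, but only as a comparative and non-invariant one. The known theorems on the dimension of a delay reconstruction require deterministic dynamics.

We prove that determinism is not needed for invariance. For an arbitrary random process, the lower and upper pointwise dimensions of the reconstruction are the same for almost every observable. We then compute them exactly in two cases. For superposed sources with given lifetimes, chaotic ones included, the dimension is a minimum over subsets of the sources. For a nonlinear system driven by random kicks it is the output of a queue whose capacity is the number of state variables.

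For stationary populations of sources, the growth of the averaged pointwise dimension with the embedding dimension measures, in the limit of short delays, the number of degrees of freedom released per second. For Poisson bursts on a chaotic background we obtain this growth in closed form. The histograms of pointwise dimensions then determine the dimension of the background and the rate, lifetime and resolvable dimension of the bursts, whereas the correlation dimension is exactly that of the background alone. The results concern the limit of long records and small scales.
\end{abstract}

\section{Introduction}

Dimension analysis is used to count the degrees of freedom of a system from a single measured quantity. Its basis is the delay reconstruction of Takens (1981) and Sauer et al.\ (1991). For a deterministic system the count is known to be meaningful. If the invariant measure has pointwise dimension $D$ and gives no weight to periodic points, then its reconstruction in $m$ dimensions has pointwise dimension $\min(m,D)$ for a typical observable (Sauer \& Yorke 1997; see Hunt \& Kaloshin 1997 and, for a recent general form, Bara\'nski et al.\ 2024, Corollary A.2).

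For solar radio bursts, Kurths \& Herzel (1987) reported a finite correlation dimension, while Isliker \& Benz (1994) found none. Veronig et al.\ (2000, hereafter VMH) analyzed 57 records of type~I storms and type~IV events and found no low-dimensional determinism either. They did obtain pointwise dimensions of about 5 to 8, which rose slowly with $m$ and mostly differed from those of surrogate data. By analogy with simulations of noisy attractors they argued that these numbers still reflect degrees of freedom, although not in an invariant way. Among the possible causes of the missing convergence they named dynamical noise and the superposition of uncoupled sources.

Existing theory does not cover these situations. Stark et al.\ (2003) embed a stochastically forced system separately for each realization of the forcing, which does not give the dimension of the observed distribution. Information dimensions have been computed for special random signals, such as step processes (Rudemo 1964), Gaussian processes (Geiger \& Koch 2019), and linear filters of discrete--continuous noise (Charusaie et al.\ 2020, 2024). We know of no counterpart of the Sauer--Yorke theorem for nonlinear observations of random systems.

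The present paper provides one, and evaluates it in both situations named by VMH. Several tools are taken from earlier work. Polynomial perturbations of the observable go back to Sauer et al.\ (1991). The description of typical images of a measure by a kernel follows Falconer \& Howroyd (1997) and Feng et al.\ (2022), and we adapt a covering argument that the latter attribute to Jordan. Minima over subsets like ours occur in the transversal theorem of Rado (1942) and in the projection theorem for Cartesian products of L\'opez \& Moreira (2011).

Sect.~\ref{methods} introduces the methods and Sect.~\ref{models} the source models. The results are stated and proved in Sect.~\ref{results}. Sect.~\ref{discussion} relates them to the solar observations, and Sect.~\ref{conclusions} gives the conclusions.

\section{Methods}\label{methods}

\subsection{Phase space reconstruction}

We number the samples in units of the delay $\tau$ and write $W=\{1,\dots,m\}$ for the window. At each time $t$ the emitting region is described by a finite random family of states in $\R^n$. The signal $y_t$ is the sum of the values of an observable $h:\R^n\to\R$ at these states. With one state at each time this is the usual setting $y_t=h(x_t)$. The delay vector is $\xi=(y_1,\dots,y_m)$, and $P$ denotes its distribution.

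We call \emph{pattern} the discrete information on how many states are present at each time in $W$ and which of them coincide. Further discrete information may be included, provided that there are only countably many patterns. On a given pattern we merge coinciding states and obtain
\begin{equation}\label{H}
 \xi=H(x)=\sum_{j=1}^{R}h(x_j)\,v_j ,
\end{equation}
where $x=(x_1,\dots,x_R)$ has distinct entries and the vectors $v_j\in\R^m$ are fixed. Without coincidences, $v_j$ is the unit vector of the time at which $x_j$ is present. Let $\mu$ be the distribution of $x$ on this pattern, with total mass equal to the probability of the pattern. For a set $A$ of labels, $A^c$ is its complement and $\rk A$ is the rank of $\{v_j:j\in A\}$.

\subsection{Correlation dimension}

If $\xi$ and $\xi'$ are independent with distribution $P$, the correlation integral is $C(r)=\mathrm{Prob}(|\xi-\xi'|\le r)$. The correlation dimension is $D_c=\lim_{r\to0}\ln C(r)/\ln r$ (Grassberger \& Procaccia 1983). Where this limit does not exist, our statements apply to the lower and upper limits separately.

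\subsection{Local pointwise dimensions}

Let $p(\xi,r)$ be the $P$-mass of the closed ball of radius $r$ around $\xi$. For a stationary ergodic signal it is the limit, for long records, of the fraction of neighbors counted by VMH (except at countably many radii). We put
\begin{equation}
 D_p=\lim_{r\to0}\frac{\ln p(\xi,r)}{\ln r},\qquad \bar D_p(m)=\mathrm{E}\,D_p .
\end{equation}
The lower and upper limits are the lower and upper pointwise dimensions. We use the following form of the Lebesgue--Besicovitch differentiation theorem (Mattila 1995, Chap.~2).

\begin{lemma}\label{density}
Let $\nu$ and $\nu'$ be finite measures on $\R^m$, with $\nu$ absolutely continuous with respect to $\nu'$. At $\nu$-almost every point, the ratio of their masses on the ball of radius $r$ has a finite positive limit as $r\to0$.
\end{lemma}

\subsection{Typical observables}

For a fixed locally Lipschitz function $h_0$ consider
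\begin{equation}\label{probe}
 h(u)=h_0(u)+\sum_{\beta}\gamma_\beta\,\frac{u^\beta}{\beta!},
\end{equation}
where $\beta$ runs over all multi-indices and the $\gamma_\beta$ are independent and uniform on $[-1,1]$. The series defines an entire function. A statement holds for \emph{almost every observable} if, for every $h_0$, it holds with probability one. This is prevalence in the sense of Hunt et al.\ (1992). The exceptional set may depend on the process and on $\tau$.

\subsection{An intrinsic neighbor count}

For two configurations $x,x'$ of one pattern put $\rho_j=|x_j-x_j'|$, and define
\begin{equation}\label{G}
 Z_r(x,x')=\min_B\prod_{j\in B}\min\Bigl(1,\frac{r}{\rho_j}\Bigr),\qquad
 G(x,r)=\int Z_r(x,x')\,d\mu(x') .
\end{equation}
Here $B$ runs over the sets of labels whose vectors $v_j$ are linearly independent. The function $G$ does not involve $h$. It increases with $r$ and satisfies $G(x,2r)\le2^mG(x,r)$. Since $p$ also increases with $r$, it suffices to consider radii $r=2^{-k}$. Below, $c$ and $M$ denote positive constants independent of $r$, which may change from line to line.

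A \emph{scale vector} is an $s\in\{r,2r,4r,\dots,1\}^R$; there are $(k+1)^R$ of them. We write $s_j=r^{\alpha_j}$ with $0\le\alpha_j\le1$, and put
\[
 Q_s(x)=\{x':\ \rho_j\le s_j\ \text{for all $j$ with } s_j<1\}.
\]
Go through the labels in order of decreasing $s_j$, and keep $j$ whenever $v_j$ is independent of the vectors already kept. Call the resulting set $B(s)$. Every $v_l$ is then a combination of vectors $v_j$ with $j\in B(s)$ and $s_j\ge s_l$. Exactly $\rk\{j:\alpha_j\le u\}$ members of $B(s)$ have $\alpha_j\le u$, so that
\begin{equation}\label{w}
 w(s):=\prod_{j\in B(s)}\frac{r}{s_j}=r^{\int_0^1\rk\{j:\,\alpha_j\le u\}\,du}.
\end{equation}
Given $x'$, let $s_j$ be the smallest admissible value with $s_j\ge\rho_j$, or $s_j=1$ if $\rho_j>1$. Then $x'\in Q_s(x)$ and $Z_r(x,x')\le2^mw(s)$. Hence
\begin{equation}\label{Gsum}
 G(x,r)\le2^m\sum_s w(s)\,\mu(Q_s(x)).
\end{equation}

\begin{lemma}\label{cut}
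Let $\mu$ have bounded support, and let $f$ be a function on sets of labels. Suppose that at the point $x$, for every $\varepsilon>0$ and all small $r$,
\begin{itemize}
\item[(i)] $\mu\{x':\rho_j\le r\text{ for }j\in A\}\ge r^{f(A)+\varepsilon}$ for every $A$;
\item[(ii)] $\mu(Q_s(x))\le r^{-\varepsilon+\int_0^1f(\{j:\,\alpha_j>u\})\,du}$ for every $s$.
\end{itemize}
Then $\ln G(x,r)/\ln r$ tends to $D=\min_A\,[f(A)+\rk A^c]$.
\end{lemma}

\begin{proof}
An independent set $B$ has at most $\rk A^c$ labels outside $A$. On the set in (i) we therefore have $Z_r\ge c\,r^{\rk A^c}$, which gives $G\ge c\,r^{D+\varepsilon}$ for the minimizing $A$. Conversely, put $A_u=\{j:\alpha_j>u\}$. By Eq.~\ref{w} and (ii), each term in Eq.~\ref{Gsum} is at most
\[
 r^{-\varepsilon+\int_0^1[f(A_u)+\rk A_u^c]\,du}\le r^{D-\varepsilon}.
\]
The number of terms grows only like a power of $\ln(1/r)$.
\end{proof}

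\section{Source models and analysis procedure}\label{models}

\subsection{Superposed sources}\label{superposed}

Source $i$ has a random initial state $z_i$ and is visible at a set $I_i$ of sampling times. Its state at $t\in I_i$ is $\phi_{it}(z_i)$. The pattern specifies the finitely many sources visible in $W$, the sets $I_i\cap W$ and the maps $\phi_{it}$. On each pattern we assume:
\begin{enumerate}
\item The joint distribution of the $z_i$ is absolutely continuous with respect to a product of finite measures $\mu_i$. The pointwise dimension $d_i$ of $\mu_i$ exists at almost every $z_i$.
\item Each $\phi_{it}$ is bi-Lipschitz near $\mu_i$-almost every point.
\item The states occurring in the window are almost surely distinct.
\end{enumerate}
No assumption is made on when the sources appear, so they may cluster or trigger each other.

A pulse with $d$ continuously distributed parameters (amplitude, onset, width and so on) is a source with $d_i=d$. Its state consists of its age and its parameters, and $h$ is the pulse profile. A chaotic oscillator is a source whose $d_i$ is the dimension of its invariant measure. Different kinds of sources can be placed in different regions of $\R^n$.

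\subsection{Kicked systems}\label{kicked}

Here there is one state at each time, and
\begin{equation}
 x_{t+1}=F_t(x_t,\omega_t),\qquad x_t\in\R^n,\quad\omega_t\in\R^{q_t}.
\end{equation}
The step from $t$ to $t+1$ injects $q_t\ge0$ random parameters. The pattern specifies the $q_t$ and the $C^1$ maps $F_t$. On each pattern we assume that $\theta=(x_1,\omega_1,\dots,\omega_{m-1})$ has a density and that, almost surely:
\begin{enumerate}
\item The states $x_1,\dots,x_m$ are distinct, and each $\partial F_t/\partial x$ is invertible.
\item For $t<t'$, the derivative of $x_{t'}$ with respect to $(\omega_t,\dots,\omega_{t'-1})$ has the largest possible rank, $\min(n,q_t+\dots+q_{t'-1})$.
\end{enumerate}
For additive kicks that displace all $n$ variables, the second condition follows from the first.

\subsection{Poisson storms}

A Poisson storm is a special case of Sect.~\ref{superposed}. The numbers $b_t$ of bursts first seen at time $t$ are independent Poisson variables of mean $\lambda>0$. Each burst is visible at $L$ consecutive times and has dimension $d>0$. The initial states are independent, identically distributed, and independent of the $b_t$. An independent, stationary, permanent source of dimension $D_0$ may be present as a background; otherwise $D_0=0$.

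We first treat the correlation dimension. We then show that $G$ determines the pointwise dimension of any process, evaluate $G$ for the models by Lemma~\ref{cut}, and average over the patterns.

\section{Results}\label{results}

\subsection{Correlation dimension analysis}

\begin{proposition}\label{corr}
For every $m$ and every locally Lipschitz $h$, a Poisson storm has the same correlation dimension as its background (zero if there is none). A kicked system has $D_c\le n$ whenever a window without kicks has positive probability.
\end{proposition}

\begin{proof}
Write $\xi=\xi_0+\eta$, where $\xi_0$ is the background, and let $C_0$ be its correlation integral. No burst is visible with probability $e^{-\lambda(m+L-1)}$, so $C(r)\ge e^{-2\lambda(m+L-1)}C_0(r)$.

Next divide $\R^m$ into cubes of diameter $r$, indexed by $l\in\mathbb Z^m$, and let $P_l$ be the probability that $\xi_0$ lies in cube $l$. Given $\eta-\eta'$, the event $|\xi-\xi'|\le r$ leaves at most $M$ possible offsets $e$ between the cubes of $\xi_0$ and $\xi_0'$. Each offset has probability $\sum_lP_lP_{l+e}\le\sum_lP_l^2\le C_0(r)$. Hence $C(r)\le MC_0(r)$.

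In the kicked case, $\xi$ lies with positive probability in a Lipschitz image of a bounded subset of $\R^n$. This image is covered by $Mr^{-n}$ disjoint sets of diameter at most $r$. The Cauchy--Schwarz inequality gives $C(r)\ge c\,r^n$.
\end{proof}

\subsection{Local pointwise dimension analysis}

\subsubsection{Invariance}

The first theorem assumes nothing about the process that generates the states.

\begin{theorem}\label{invariance}
For almost every observable, almost surely,
\begin{equation}\label{main}
 \lim_{r\to0}\left[\frac{\ln p(\xi,r)}{\ln r}-\frac{\ln G(x,r)}{\ln r}\right]=0 .
\end{equation}
For every locally Lipschitz observable, the upper limit of the bracket is almost surely at most zero. Thus the lower and upper pointwise dimensions are the same for almost every observable, and no locally Lipschitz observable gives larger values.
\end{theorem}

\begin{proof}
Fix a pattern and $\varepsilon>0$.

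\emph{Step 1: lower bound on $p$ for every $h$.} Let $E$ be a bounded set of configurations, and fix $r=2^{-k}$ and $s$. Divide the configuration space into cells $U$. A cell is a product of grid cubes of side $s_j$ for the labels with $s_j<1$, and of the whole of $\R^n$ for the other labels. Let $U^*$ be the union of $U$ and the adjacent cells. Then $Q_s(x)\subset U^*$ for $x\in U$, and $\sum_U\mu(U^*)\le3^{nR}$.

On $U\cap E$ the value $h(x_j)$ varies by at most $Ms_j$. By the construction of $B(s)$, the set $H(U\cap E)$ therefore lies in a translate of
\[
 \sum_{j\in B(s)}[-Ms_j,Ms_j]\,v_j .
\]
It is thus covered by $M/w(s)$ sets $Y$ of diameter at most $r$.

Call $x\in E$ \emph{bad} if $p(H(x),r)<r^\varepsilon w(s)\mu(Q_s(x))$. If $Y$ contains the image of a bad $x\in U$, then
\[
 \mu(H^{-1}Y)\le p(H(x),r)<r^\varepsilon w(s)\,\mu(U^*).
\]
Summing over $Y$ and $U$ shows that the bad points have mass at most $Mr^\varepsilon$. The sum of these bounds over all $s$ and $k$ is finite. By the Borel--Cantelli lemma, for almost every $x\in E$ and all large $k$, the point $x$ is not bad for any $s$. Eq.~\ref{Gsum} then gives
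\begin{equation}\label{lower}
 G(x,r)\le2^m(k+1)^R\,r^{-\varepsilon}\,p(H(x),r).
\end{equation}
This proves the second assertion.

\emph{Step 2: dependence on the observable.} Now let $E$ be a product of $R$ pairwise disjoint closed balls. Countably many such products cover all configurations with distinct entries. We claim that for $x,x'\in E$
\begin{equation}\label{trans}
 \mathrm{Prob}_\gamma\bigl(|H(x)-H(x')|\le r\bigr)\le M\,Z_r(x,x'),
\end{equation}
with $M$ independent of $x$ and $x'$.

Let $B$ attain the minimum in Eq.~\ref{G}, after removal of the labels with $\rho_j\le r$. We may assume that $B$ is not empty. For $j\in B$ choose a linear functional $\ell_j$ on $\R^m$ which equals one on $v_j$ and vanishes on the other $v_l$, $l\in B$. Put
\[
 T_j(u)=\frac{\langle u-x_j',\,x_j-x_j'\rangle}{\rho_j}\prod_{l\ne j}|u-x_l|^2\,|u-x_l'|^2 .
\]
This polynomial has degree less than $4R$, and its coefficients are bounded uniformly on $E$. It vanishes at all entries of $x$ and $x'$ except $x_j$. Since the balls are disjoint, $T_j(x_j)\ge c\rho_j$. Adding $T_j$ to $h$ changes $H(x)-H(x')$ by $T_j(x_j)v_j$.

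Fix the $\gamma_\beta$ with $|\beta|\ge4R$. The vector
\[
 \bigl(\ell_j(H(x)-H(x'))/\rho_j\bigr)_{j\in B}
\]
is an affine function of the remaining coefficients. The polynomials $T_j$ provide a right inverse of its linear part with norm at most $M$. All its singular values are therefore at least $1/M$, and the vector has a density bounded by a constant. The event in Eq.~\ref{trans} confines this vector to a box with sides $Mr/\rho_j$, which proves the claim.

\emph{Step 3: upper bound on $p$.} Let $\nu$ be the image under $H$ of the restriction of $\mu$ to $E$, and let $\nu(\xi,r)$ be its mass on the ball around $\xi$. Integrating Eq.~\ref{trans} over $x'$ gives $\mathrm E_\gamma\,\nu(H(x),r)\le MG(x,r)$. We apply Markov's inequality and the Borel--Cantelli lemma for fixed $x$, and then Fubini's theorem. For almost every $\gamma$ and almost every $x\in E$ this yields
\[
 \nu(H(x),r)\le r^{-\varepsilon}G(x,r)\qquad\text{for all large }k .
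\]
Since $\nu\le P$, Lemma~\ref{density} shows that $p(H(x),r)/\nu(H(x),r)$ stays bounded for almost every $x\in E$. Together with Eq.~\ref{lower}, and with $\varepsilon\to0$ along a sequence, this proves Eq.~\ref{main}.
\end{proof}

The proof applies to any finite measure on configurations with distinct entries, which gives a useful reduction. Suppose that a part $\mu'$ of $\mu$ is absolutely continuous with respect to such a measure $\tilde\mu$. The image of $\mu'$ is then absolutely continuous with respect to both $P$ and the image of $\tilde\mu$. By Lemma~\ref{density}, \emph{we may replace $\mu$ by $\tilde\mu$} when computing $D_p$ at $\mu'$-almost every point.

\subsubsection{Superposed sources}

\begin{theorem}\label{sources}
Under the assumptions of Sect.~\ref{superposed}, for almost every observable, $D_p$ exists almost surely and
\begin{equation}\label{mincut}
 D_p=\min_J\Bigl\{\sum_{i\notin J}d_i+\#\Bigl(W\cap\bigcup_{i\in J}I_i\Bigr)\Bigr\},
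\end{equation}
where $J$ runs over all subsets of the sources visible in $W$.
\end{theorem}

\begin{proof}
The labels are the pairs $(i,t)$ with $t\in I_i\cap W$. Up to a null set, the initial states are covered by countably many products of small open balls on which all $\phi_{it}$ are bi-Lipschitz and have pairwise disjoint images. On such a product, take for $\tilde\mu$ the measure on configurations induced by the product of the $\mu_i$.

Let $f(A)$ be the sum of $d_i$ over the sources that have a label in $A$. Since $\rho_{it}$ is comparable to $|z_i-z_i'|$, condition (i) of Lemma~\ref{cut} follows from the definition of $d_i$. With $\alpha_i=\max_t\alpha_{it}$ we also have
\[
 \tilde\mu(Q_s(x))\le M\prod_i r^{(d_i-\varepsilon)\alpha_i},\qquad
 \int_0^1f(\{(i,t):\alpha_{it}>u\})\,du=\sum_id_i\alpha_i ,
\]
which gives (ii).

The rank of $A^c$ is the number of different times occurring in $A^c$. Adding to $A$ all labels of a source already represented in it leaves $f(A)$ unchanged and does not increase $\rk A^c$. We may therefore take for $A^c$ all labels of a set $J$ of sources. Lemma~\ref{cut} and Theorem~\ref{invariance} give Eq.~\ref{mincut}.
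\end{proof}

One permanent source gives the deterministic result $\min(m,D)$. Several permanent sources give $\min(m,\sum_id_i)$. Attractors that operate one after another, as in the example of Fig.~1 of VMH, give $\sum_i\min(d_i,\#(I_i\cap W))$ if their initial states satisfy assumption 1.

\subsubsection{Kicked systems}

We write $u_+=\max(u,0)$.

\begin{theorem}\label{kicks}
Under the assumptions of Sect.~\ref{kicked}, define
\begin{equation}\label{queue}
 V_1=n,\qquad V_{t+1}=\min\bigl(n,\,(V_t-1)_++q_t\bigr).
\end{equation}
For almost every observable, almost surely, $D_p=\#\{t\in W:V_t\ge1\}$.
\end{theorem}

\begin{proof}
The conditions on the states and ranks are open in $\theta$. We may therefore take for $\tilde\mu$ the measure induced by Lebesgue measure on a small ball of parameters on which they hold. For $A=\{t_1<\dots<t_l\}$, the map $\theta\mapsto(x_t)_{t\in A}$ has constant rank
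\[
 f(A)=n+\sum_{e=1}^{l-1}\min\bigl(n,\,q_{t_e}+\dots+q_{t_{e+1}-1}\bigr),\qquad f(\emptyset)=0 .
\]
Indeed, $x_{t_1}$ has rank $n$, and $x_{t_{e+1}}$ depends only on $x_{t_e}$ and the intervening kicks. Condition (i) of Lemma~\ref{cut} follows from the constant rank theorem.

For (ii), go through the times in order of decreasing $\alpha_t$. Select scalar components of the $x_t$ whenever their differentials at the center of the ball are independent of those already selected. Exactly $f(\{t:\alpha_t>u\})$ selected components belong to times with $\alpha_t>u$. Complete the selected components to a coordinate system. There are only finitely many orderings, so on a small enough ball all these systems are charts with Jacobian bounded away from zero. In $Q_s(x)$ a selected component of $x_t$ is confined to an interval of length $Mr^{\alpha_t}$. This gives (ii), and hence
\[
 D_p=\min_{A\subset W}\,[f(A)+m-\#A].
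\]

To evaluate the minimum, regard $V_t$ as the number of tokens in a buffer of capacity $n$. At each time one token is read, if there is one. Then $q_t$ tokens arrive, and those that do not fit are lost. Let $S$ be the number of tokens read in $W$.

At most $n$ tokens are present at $t_1$. At most $\min(n,q_{t_e}+\dots+q_{t_{e+1}-1})$ of those present at $t_{e+1}$ were absent at $t_e$. So at most $f(A)$ tokens are read at times in $A$, and $S\le f(A)+m-\#A$ for every $A$.

For each $u\in W$ with $V_u=0$, let $\sigma(u)$ be the last earlier time at which the buffer was full. Let $A$ be the union of the intervals $[\sigma(u),u]$. A token is read at every time outside $A$. Any two of the intervals are nested or disjoint. In a maximal one, $[\sigma,u]$, no token is lost after $\sigma$ and the buffer ends empty. Hence $n+q_\sigma+\dots+q_{u-1}$ tokens are read in it, which is at least its contribution to $f(A)$. For this $A$ we have $f(A)+m-\#A\le S$.
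\end{proof}

In particular, a window without kicks has $D_p=\min(m,n)$, which is the smallest possible value.

\subsubsection{Growth with the embedding dimension}

Consider sources as in Sect.~\ref{superposed}, each living during a time interval of finite positive length, together with permanent sources of finite total dimension. Let the intervals and the dimensions $d_i$ form a population that is stationary in continuous time, with finitely many sources in any bounded period. Let $\Gamma<\infty$ be the expected sum of the $d_i$ over the sources born in one second. Assume also that the expected sum of the $d_i$ over the sources alive at a given moment is finite.

\begin{theorem}\label{growth}
The function $\bar D_p(m)$ given by Eq.~\ref{mincut} is concave. Its increments decrease to a limit $\kappa(\tau)$, and
\begin{equation}\label{rate}
 0\le\kappa(\tau)\le\min(1,\Gamma\tau),\qquad\lim_{\tau\to0}\frac{\kappa(\tau)}{\tau}=\Gamma .
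\end{equation}
\end{theorem}

\begin{proof}
For a finite set $X$ of sampling times, let $\chi(X)$ be the sum of $d_i$ over the sources visible at some time in $X$. For any finite window, Eq.~\ref{mincut} can be written as
\[
 D(W)=\min_{X\subset W}\,[\#W-\#X+\chi(X)].
\]
To see this, take for $X$ the times not covered by $J$, or conversely for $J$ the sources invisible on $X$. Counting source by source gives $\chi(X\cup X')+\chi(X\cap X')\le\chi(X)+\chi(X')$. With $X$ and $X'$ optimal for $W$ and $W'$, it follows that
\[
 D(W\cup W')+D(W\cap W')\le D(W)+D(W').
\]
For $W=\{1,\dots,m\}$ and $W'=\{2,\dots,m+1\}$, stationarity gives $\bar D_p(m+1)+\bar D_p(m-1)\le2\bar D_p(m)$. Thus $\kappa$ exists and equals $\lim\bar D_p(m)/m\ge0$. The choices $X=\emptyset$ and $X=W$ give $\bar D_p(m)\le m$ and $\bar D_p(m)\le M+\Gamma\tau m$.

For the lower bound, divide time into blocks of $T$ seconds and keep only the sources whose lives lie within one block. This cannot increase the minimum in Eq.~\ref{mincut}, which now splits into a sum over blocks. Let $\Sigma_T$ be the total dimension of the sources kept in a block and $\ell_T$ their shortest lifetime. If $\ell_T\ge\tau(\Sigma_T+1)$, each of them is visible at no fewer than $\Sigma_T$ sampling times. A block inside the window then contributes $\Sigma_T$. Therefore
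\[
 \frac{\kappa(\tau)}{\tau}\ge\frac1T\,\mathrm E\bigl[\Sigma_T\,\mathbf 1\{\ell_T\ge\tau(\Sigma_T+1)\}\bigr].
\]
As $\tau\to0$ the right-hand side tends to $\mathrm E\,\Sigma_T/T$. By stationarity this is $\Gamma$ with each source of lifetime $\ell$ weighted by $(1-\ell/T)_+$. It tends to $\Gamma$ as $T\to\infty$.
\end{proof}

For Poisson arrivals the slope can be given at any delay.

\begin{theorem}\label{erlang}
For a Poisson storm with integer $d$ and almost every observable, the increments of $\bar D_p(m)$ tend to
\begin{equation}\label{kappa}
 \kappa=1-\left[\,\sum_{j=0}^{\lfloor L/d\rfloor}\frac{[-\lambda(L-jd)]^j}{j!}\,e^{\lambda(L-jd)}\right]^{-1}.
\end{equation}
The same formula, with $L$ replaced by $n$, holds for a kicked system with $q_t=d\,b_t$.
\end{theorem}

\begin{proof}
Consider the bursts first seen at times $1,\dots,m$. Let each bring $d$ tokens to a buffer of capacity $L$, from which one token per step is read in order of arrival:
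\[
 V_0=0,\qquad V_t=\min\bigl(L,\,(V_{t-1}-1)_++d\,b_t\bigr).
\]
Let $\Phi$ be the minimum in Eq.~\ref{mincut} for these bursts and the window $\{1,\dots,m+L-1\}$. We claim that $\Phi$ is the number of admitted tokens.

Every admitted token is read while its burst is visible. The number of admitted tokens is therefore at most the expression in Eq.~\ref{mincut}, for every $J$. Conversely, consider each maximal run of times with $V_t\ge1$ in which the buffer is full at least once. Let $t_1$ be its first time and $t_2$ its last time with $V_t=L$. Put into $J$ the bursts first seen in $[t_1,t_2]$. They cover at most $t_2-t_1+L$ times, which is the number of tokens admitted in $[t_1,t_2]$. All bursts outside $J$ are admitted in full. This proves the claim.

Shortening the window to $W$ changes the minimum by at most $L-1$. Restoring the earlier bursts and the background changes it by at most $L-1+D_0$. Hence $D_p$ differs from $\#\{t\le m:V_t\ge1\}$ by a bounded amount.

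The chain $V_t$ can reach $0$ from every state and can stay there. Its distribution thus converges to a unique stationary one, $(\pi_0,\dots,\pi_L)$. The concavity argument of Theorem~\ref{growth} applies to the storm, so $\kappa=1-\pi_0$. For the kicked system, the increment $\mathrm{Prob}(V_{m+1}\ge1)$ given by Theorem~\ref{kicks} tends to $1-\pi_0$ for the same chain with capacity $n$.

It remains to find $\pi_0$. Let $g(z)=\sum_jg_jz^j=e^{\lambda(z^d-1)}$ be the generating function of $d\,b_t$. For $j<L$ the balance equations are
\[
 \pi_j=\pi_0g_j+\sum_{i=1}^{j+1}\pi_ig_{j+1-i}.
\]
They do not involve $L$, and since $g_0>0$ they determine the ratios $\pi_j/\pi_0$ recursively. For $j\le L$ these ratios are therefore the coefficients of the formal power series $\Psi$ that solves $\Psi=g\,[1+(\Psi-1)/z]$, namely $\Psi=(1-z)g/(g-z)$. Their sum $1/\pi_0$ is the coefficient of $z^L$ in
\[
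 \frac{\Psi(z)}{1-z}=\frac1{1-z/g(z)}=\sum_{l\ge0}z^l\,e^{l\lambda(1-z^d)}.
\]
The terms with $l=L-jd$ give the sum in Eq.~\ref{kappa}.
\end{proof}

This sum is the one familiar from queues with constant service time (Erlang 1909). What is new here is its meaning as the growth rate of a dimension.

\subsubsection{Histograms of local dimensions}

\begin{theorem}\label{histogram}
Consider a Poisson storm with any real $d>0$, and let $m\ge D_0+L$. For almost every observable, the smallest value of $D_p$ is $D_0$, and
\begin{equation}\label{quiet}
 \mathrm{Prob}(D_p=D_0)=e^{-\lambda(m+L-1)}.
\end{equation}
Moreover, the ratio $\mathrm{Prob}(D_0<D_p\le D_0+u)/\mathrm{Prob}(D_p=D_0)$ stays bounded as $m\to\infty$ if and only if $u<\min(d,L)$. The histograms of $D_p$ therefore determine $D_0$, $\lambda$, $L$ and $\min(d,L)$.
\end{theorem}

\begin{proof}
The background covers the whole window. Eq.~\ref{mincut} thus gives $D_p=\min(m,D_0+D')$, where $D'$ is the value for the bursts alone. We have $D'=0$ exactly when no burst is visible, which gives Eq.~\ref{quiet}.

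A burst first seen at one of the times $1,\dots,m-L+1$ lies wholly inside $W$ and forces $D'\ge\min(d,L)$. For $u<\min(d,L)$ the event in the numerator excludes such bursts, so the ratio is at most $e^{2\lambda(L-1)}$. If exactly one burst is visible and it lies wholly inside $W$, then $D'=\min(d,L)$. For $u\ge\min(d,L)$ the ratio is therefore at least $\lambda(m-L+1)$. Finally, Eq.~\ref{quiet} at two values of $m$ determines $\lambda$ and $L$.
\end{proof}

\section{Discussion}\label{discussion}

The theorems support the central proposal of VMH and strengthen it. The limit $D_p$ does not depend on the choice of a typical observable, whether or not the system is deterministic. It still depends on $m$ and $\tau$, but for superposed sources this dependence is removed in Eq.~\ref{rate}. The resulting quantity $\Gamma$ is the burst rate times the mean number of degrees of freedom per burst.

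VMH treated the averaged pointwise dimension as equivalent to the correlation dimension. For burst signals the two can differ without bound. In a Poisson storm $D_c$ is fixed by the quiet windows and stays bounded in $m$, while $\bar D_p$ grows linearly. A saturating correlation dimension would therefore not establish determinism in such a signal. A slow and persistent rise of $\bar D_p$, as found in all records of VMH, is the expected behavior. For example, $\lambda=0.1$, $d=3$ and $L=4$ give
\[
 \kappa=1-\bigl(e^{0.4}-0.1\,e^{0.1}\bigr)^{-1}\approx0.28 .
\]

The results also limit what a surrogate test based on $\bar D_p$ can show. A storm of finite variance with nonzero bursts has a nonzero absolutely continuous part in its spectrum. The Gaussian process with the same covariance then has nonsingular covariance matrices, and hence $D_p=m$. The storm itself has $\kappa<1$, although its bursts are independent and simply add up. A difference from Fourier surrogates thus needs no interaction between bursts. This agrees with the known Gaussian character of that null hypothesis (Schreiber \& Schmitz 2000).

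Three restrictions apply to observations.
\begin{enumerate}
\item A particular observable can be exceptional. Theorems~\ref{sources} and~\ref{kicks} then give only upper bounds.
\item Measurement noise hides the smallest scales. If it displaces delay vectors by at most $\delta$, the neighbor probability at radius $r>2\delta$ lies between $p(\xi,r-2\delta)$ and $p(\xi,r+2\delta)$. The noise-free scaling can be seen only for $r\gg\delta$.
\item With $N$ delay vectors, the neighbor count can change by at most a factor $N$. Its logarithmic slope between radii $r_1<r_2$ is thus at most $\ln N/\ln(r_2/r_1)$. This is the pointwise form of the limit of Eckmann \& Ruelle (1992).
\end{enumerate}

The last restriction matters for the ranking of burst types by VMH. In their Tables~1 and~2, the record length divided by the mutual information time lies between 250 and 706 for type~I storms and between 250 and 667 for pulsations. For fast pulsations, which they found to be the most complex, it lies between 857 and 2500. Those tables cannot separate this difference in complexity from the difference in effective length. We have not reanalyzed the records, and we do not claim that the published values have reached the limits computed here.

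\section{Conclusions}\label{conclusions}

The main results are the following.
\begin{enumerate}
\item The lower and upper pointwise dimensions of a delay reconstruction are the same for almost every observable, for any random process. This extends the Sauer--Yorke theorem beyond deterministic dynamics.
\item For superposed sources and for kicked nonlinear systems the pointwise dimension exists. It is given exactly by Eq.~\ref{mincut} and by the queue of Eq.~\ref{queue}, respectively.
\item For a stationary population of sources, $\bar D_p(m)$ is concave. Its limiting slope divided by the delay tends, for short delays, to the number of degrees of freedom released per second. For Poisson arrivals the slope is given by Eq.~\ref{kappa}.
\item In a Poisson storm the histograms of pointwise dimensions determine the dimension of the background and the rate, lifetime and resolvable dimension of the bursts. The correlation dimension carries no information on the bursts.
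\end{enumerate}

For solar radio events this suggests comparing the increments of $\bar D_p$ per unit time, on records of equal effective length, rather than the values at one embedding dimension. For pulsations, the lower end of the histogram is of particular interest. In the kicked model it gives the number of state variables of the oscillator, even though the signal as a whole is random.

\begin{thebibliography}{99}
\bibitem{BGS} Bara\'nski K., Gutman Y., \'Spiewak A., 2024, arXiv:2401.15712
\bibitem{CAR} Charusaie M.-A., Amini A., Rini S., 2020, arXiv:2001.03884
\bibitem{CRA} Charusaie M.-A., Rini S., Amini A., 2024, arXiv:2406.06349
\bibitem{ER} Eckmann J.-P., Ruelle D., 1992, Physica D 56, 185
\bibitem{Er} Erlang A.K., 1909, Nyt Tidsskrift for Matematik B 20, 33
\bibitem{FH} Falconer K.J., Howroyd J.D., 1997, Math. Proc. Camb. Phil. Soc. 121, 269
\bibitem{FLM} Feng D.-J., Lo C.-H., Ma C.-Y., 2022, arXiv:2209.00228
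\bibitem{GK} Geiger B.C., Koch T., 2019, IEEE Trans. Inf. Theory 65, 6496
\bibitem{GP} Grassberger P., Procaccia I., 1983, Phys. Rev. Lett. 50, 346
\bibitem{HK} Hunt B.R., Kaloshin V.Yu., 1997, Nonlinearity 10, 1031
\bibitem{HSY} Hunt B.R., Sauer T., Yorke J.A., 1992, Bull. Amer. Math. Soc. 27, 217
\bibitem{IB} Isliker H., Benz A.O., 1994, A\&A 285, 663
\bibitem{KH} Kurths J., Herzel H., 1987, Physica D 25, 165
\bibitem{LM} L\'opez J.E., Moreira C.G., 2011, arXiv:1107.0424
\bibitem{Ma} Mattila P., 1995, Geometry of Sets and Measures in Euclidean Spaces. Cambridge Univ. Press
\bibitem{Ra} Rado R., 1942, Quart. J. Math. 13, 83
\bibitem{Ru} Rudemo M., 1964, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 9, 73
\bibitem{SY} Sauer T., Yorke J.A., 1997, Ergodic Theory Dynam. Systems 17, 941
\bibitem{SYC} Sauer T., Yorke J.A., Casdagli M., 1991, J. Stat. Phys. 65, 579
\bibitem{SS} Schreiber T., Schmitz A., 2000, Physica D 142, 346
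\bibitem{St} Stark J., Broomhead D.S., Davies M.E., Huke J., 2003, J. Nonlinear Sci. 13, 519
\bibitem{Ta} Takens F., 1981, Lecture Notes in Math. 898, 366
\bibitem{VMH} Veronig A., Messerotti M., Hanslmeier A., 2000, A\&A 357, 337 (arXiv:nlin/0207021) (VMH)
\end{thebibliography}

\end{document}
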